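\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}{\bar q}

\begin{document}

\title{The tail of the waiting time distribution in priority lists of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
{\bf People finish many tasks at once and postpone others for a very long time. The priority list model \cite{Barabasi} attributes this to a preference for urgent tasks, and is a standard explanation of waiting times distributed as $P(\tau)\sim 1/\tau$. Its waiting time distribution is known in closed form for a list of two tasks \cite{Vazquez05}, but for longer lists the shape of the tail has been inferred from approximations and numerical work \cite{Anteneodo,Vazquez26}. Here we determine the tail for every list length $L$. We prove one formula that holds uniformly in the waiting time and as the rate $\eps$ of random choices tends to zero. It is correct up to constant factors for all $L$, and its relative error vanishes as $L$ grows. The $1/\tau$ law holds for every nearly deterministic rank based rule, with an amplitude that we compute. In a long list, however, it ends at $\tau\sim1/\eps$, far below the exponential cutoff $L/\eps$. It is followed by a $\tau^{-3/2}$ law and, from $\tau\sim L^{2/3}/\eps$, by a plateau. Beyond the cutoff the algebraic factor is $\tau^{-1/(L-1)}$, which equals $1/\tau$ only for two tasks.}
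\end{abstract}

\maketitle

An individual who has several things to do must choose an order in which to do them. Barab\'asi \cite{Barabasi} proposed a minimal description of this choice. An agent holds $L\ge2$ tasks with independent random priorities. In each step it executes the top task with probability $p$, and a uniformly chosen task with probability $\eps=1-p$. A new task then fills the vacancy. Only the order of the priorities matters, so any continuous priority distribution may be replaced by the uniform one on $[0,1]$. The waiting time $\tau$ of a task is the number of executions from its arrival up to and including its own, and $P(\tau)$ is its stationary distribution. Simulations and a heuristic calculation led to the conclusion that $P(\tau)\sim1/\tau$ as $p\to1$, whatever the value of $L$.

V\'azquez \cite{Vazquez05} solved the case $L=2$ and found a $1/\tau$ law with an exponential cutoff. The transient of that case is also understood \cite{Gabrielli}, and $\langle\tau\rangle=L$ has been proved for all $L$ and $p<1$ \cite{Komjathy}. For general $L$, Anteneodo \cite{Anteneodo} obtained the stationary priority distributions by counting the tasks above a threshold, a method also used for the Bak--Sneppen model \cite{deBoer}. She gave exact expressions for $\tau=1,2$ and an approximation for larger $\tau$, leading to $P(\tau)\sim\tau^{-1}e^{-\tau/\tau_0}$ with $\tau_0\simeq L/\eps$ as $p\to1$. Her simulations of long lists showed an exponent $3/2$. She linked it to random walk returns, but the approximation missed it, and she left the distribution with its different regimes as an open problem. The same exponent is well known in queues of variable length \cite{Vazquez06,Grinstein}. Recently V\'azquez \cite{Vazquez26}, studying a variant with finitely many priority levels, observed that $P(\tau)$ follows for any $L$ from a birth--death chain for the rank of one task, and evaluated it numerically. For many levels he too describes the $1/\tau$ law as extending to $L/\eps$. We start from the chains of Refs.~\cite{Anteneodo,Vazquez26}, solve the infinite list in closed form, and control the effect of finite $L$ at all times.

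To state the result, put
\[
n=L-1,\qquad \delta=\frac{\eps}{L},\qquad M=\frac1\delta-1,\qquad q=\frac nM,\qquad \qb=1-q=\frac{p}{1-\delta},
\]
so that $0\le\eps-q\le\eps/L$. Define
\begin{equation}
P_\infty(\tau)=\eps p\sum_{t=\tau-1}^{\infty}\frac{c_t-\eps^t}{t(t+1)},\qquad
c_t=\frac4\pi\int_0^1\sqrt{1-v^2}\,(1-4\eps p\,v^2)^t\,dv ,
\label{Pinf}
\end{equation}
and let $x_\tau$ be the unique root in $(0,q]$ of
\begin{equation}
\phi(x_\tau)=\frac1{1+\delta\tau},\qquad
\phi(x)=\Big(\frac xq\Big)^{n}\Big(\frac{1-x}{\qb}\Big)^{M-n}.
\label{front}
\end{equation}
Fix any $p_0>0$. Throughout, the positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend on $p_0$ only. The symbol $\asymp$ means that the ratio of the two sides lies between such constants, and $\simeq$ that it tends to one. Our main result is that, for all $L\ge2$, $\tau\ge2$ and $p_0\le p<1$,
\begin{equation}
P(\tau)=(1-\delta)^{\tau-1}\,\big[P_\infty(\tau)+\delta x_\tau\big]\,\big[1+O(L^{-1/6})\big]
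\label{main}
\end{equation}
and
\begin{equation}
P(\tau)\asymp\Big(1-\frac\eps L\Big)^{\tau}\left[\frac{\eps}{\tau\sqrt{1+\eps\tau}}+\frac{\eps^2}{L}\Big(1+\frac{\eps\tau}{L}\Big)^{-1/(L-1)}\right].
\label{order}
\end{equation}
Since the estimates are uniform, the limits $p\to1$, $L\to\infty$ and $\tau\to\infty$ may be taken in any order or together. There are four regimes, and we obtain the exact amplitude in each.

(i) For $\tau\ll1/\eps$ the exponent is 1, for a much wider class of agents. Suppose that the task of rank $i$ is executed with probability $w_i$, where rank 1 is the top and the $w_i$ are arbitrary except that $w_1,w_L>0$. Let $\eta=1-w_1$ be the probability of passing over the top task. Then, with an absolute constant $C$,
\begin{equation}
\Big|P(\tau)-\frac{\eta}{\tau-1}\Big|\le C\eta^2\ln\frac{e}{\eta\tau},\qquad 2\le\tau\le\frac1\eta .
\label{universal}
\end{equation}
The relative error vanishes with $\eta\tau$, uniformly in $L$ and in the rule. The original model has $\eta=\eps(1-1/L)$.

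(ii) For $1/\eps\ll\tau\ll L^{2/3}/\eps$ the exponent is $3/2$:
\begin{equation}
P(\tau)\simeq\frac23\sqrt{\frac{\eps p}{\pi}}\;\tau^{-3/2}.
\label{threehalves}
\end{equation}

(iii) For $\tau\gg L^{2/3}/\eps$, with $L\to\infty$ and $\ln(1+\delta\tau)\ll L$, the distribution is flat until the cutoff sets in:
\begin{equation}
P(\tau)\simeq\frac{\eps^2}{L}\,(1-\delta)^{\tau-1}.
\label{plateau}
\end{equation}

(iv) For any fixed $L$ and $0<p<1$, as $\tau\to\infty$,
\begin{equation}
P(\tau)\simeq\Gamma\Big(\frac{L}{L-1}\Big)\left[q\qb\binom Mn\,\tau\right]^{-1/(L-1)}\delta\,(1-\delta)^{\tau-1}.
\label{far}
\end{equation}

To derive these laws we begin with a general rank based rule. Put $W_k=\sum_{i>k}w_i$ and fix $x\in(0,1)$. Among the $n$ tasks left after an execution, count those with priority above $x$. In one step this count moves from $k$ to $k+1$ with probability $u_k=(1-x)W_{k+1}$, and to $k-1$ with probability $d_k=x(1-W_k)$. The chain is irreducible and aperiodic. From any initial list its law therefore converges to the distribution $\pi$ on $\{0,\dots,n\}$ with $\pi_{k+1}/\pi_k=u_k/d_{k+1}$.

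Now follow a new task of priority $x$, and record the number $k$ of tasks above it just before each execution. Initially $k$ has law $\pi$. The task is executed with probability $w_{k+1}$. The count rises if a lower task is replaced by a higher one, which has probability $u_k$, and falls in the opposite case, which has probability $d_k$. The substochastic transition matrix $Q$ of the waiting task thus satisfies $\pi_kQ_{kl}=\pi_lQ_{lk}$. Let $S_l(m)=\sum_k(Q^m)_{lk}$ be the probability of surviving $m$ executions from state $l$. Reversing time gives
\begin{equation}
P(\tau)=\int_0^1\sum_{k,l}\pi_k(Q^{\tau-1})_{kl}\,w_{l+1}\,dx=\int_0^1\sum_l\pi_l\,w_{l+1}S_l(\tau-1)\,dx .
\label{reverse}
\end{equation}

In the original model the task is picked at random with probability $\delta$ in every state, so we write $Q=(1-\delta)\tilde Q$. A step of $\tilde Q$ has two stages. First $k$ drops by one with probability $\qb+k/M$, a drop from $0$ meaning execution. Then it rises by one with probability $1-x$. Let $T$ be the lifetime under $\tilde Q$, started from $\pi$, and put
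\[
g(t)=\int_0^1\Pr(T=t\,|\,x)\,dx,\qquad G_x(t)=\Pr(T>t\,|\,x),\qquad G(t)=\int_0^1G_x(t)\,dx.
\]
Since $\Pr(\tau>t)=(1-\delta)^tG(t)$,
\begin{equation}
P(\tau)=(1-\delta)^{\tau-1}\big[g(\tau)+\delta G(\tau)\big].
\label{split}
\end{equation}
The ratios $\pi_{k+1}/\pi_k=(1-x)(n-k)/[x(M-n+k+1)]$ show that $n-k$ has a truncated binomial law, the Engset distribution of telephone traffic. This is equivalent to the stationary solution of Ref.~\cite{Anteneodo}. In particular
\begin{equation}
\beta(x)\equiv\qb\,\pi_0=\frac{\qb}{Z(x)}\binom Mn x^n(1-x)^{M-n},\qquad Z(x)=\sum_{j=0}^n\binom Mj x^j(1-x)^{M-j}.
\label{beta}
\end{equation}

The chain $\tilde Q$ can end only from $k=0$, so the reversal (\ref{reverse}) applied to it leaves a single term. From $k=0$ the task survives its first execution with probability $q$. Let $Y$ be its rank just after an execution, with $Y=0$ once it is executed, and let $H_L$ be the time that $Y$ takes to pass from 1 to 0. Then $g(1)=\int_0^1\beta\,dx$ and
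\begin{equation}
g(\tau)=q\int_0^1\beta(x)\Pr(H_L\ge\tau-1\,|\,x)\,dx,\qquad\tau\ge2 ,
\label{g}
\end{equation}
and the same identities hold for each $x$ before integration. They yield the generating function of $P(\tau)$, for all $L$ and $0<p<1$, as one integral of an explicit rational function (Supplementary Information, part 1). For $L=2$ we have $\beta=\qb x/(q+\qb x)$ and $\Pr(H_2\ge m)=(1-\qb x)^{m-1}$, and we recover the solution of Ref.~\cite{Vazquez05} in the form
\begin{equation}
P(\tau)=(1-\delta)^\tau\,\frac q\qb\,\frac{1-q^{\tau-1}}{\tau-1},\qquad \tau\ge2.
\label{two}
\end{equation}

For longer lists we compare $\tilde Q$ with a \emph{free chain} on $\{0,1,2,\dots\}$. It has the same two stages, but its drop probability is a constant $1-b$. For $x>b$ we start it from its reversible law $(1-r)r^k$, where $r=b(1-x)/[(1-b)x]$. Let $H$ be the analogue of $H_L$, and put $\Phi_b(m)=\Pr(H\ge m\,|\,x)$. Since $(1-b)(1-r)=1-b/x$, the lifetime distribution of the free chain, integrated over $x>b$, is
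\begin{equation}
f_b(\tau)=b\int_b^1\Big(1-\frac bx\Big)\Phi_b(\tau-1)\,dx,\qquad\tau\ge2 .
\label{fdef}
\end{equation}

This integral can be done exactly. Until absorption, the displacement of $Y$ after $t$ steps is $V_t=A_t-X_t$. Here $A_t$ and $X_t$ are independent binomial variables with $t$ trials and success probabilities $b$ and $x$. The hitting time theorem \cite{Hofstad} states that a walk with independent, identically distributed integer steps $\ge-1$ first reaches $-1$ at time $t$ with probability $\Pr(V_t=-1)/t$. Exchanging up and down steps gives $r\Pr(V_t=-1)=\Pr(V_t=1)$. Hence
\[
(1-r)\Pr(H=t)=\frac1t\big[\Pr(X_t=A_t+1)-\Pr(X_t=A_t-1)\big].
\]
Let $A'$ be an independent copy of $A$. The incomplete beta integral gives $\int_b^1\Pr(X_t=j)\,dx=\Pr(A'_{t+1}\le j)/(t+1)$ for $j\le t$. For $j=t+1$ the left side is zero instead of $1/(t+1)$, and $A_t+1$ takes this value with probability $b^t$. Therefore
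\[
\int_b^1(1-r)\Pr(H=t)\,dx=\frac{\Pr(A'_{t+1}-A_t\in\{0,1\})-b^t}{t(t+1)} .
\]
The variable $U_t=A'_t-A_t$ is symmetric, so conditioning on the last trial of $A'$ shows that the probability on the right equals $\Pr(U_t\in\{0,1\})$. The characteristic function of $U_t$ is $[1-a\sin^2(\theta/2)]^t$ with $a=4b(1-b)$. We invert it, substitute $v=\sin(\theta/2)$, and sum over $t$, noting that $H$ is finite almost surely for $x\ge b$. The result is
\begin{equation}
f_b(\tau)=b(1-b)\sum_{t\ge\tau-1}\frac{c_t(a)-b^t}{t(t+1)},\qquad c_t(a)=\frac4\pi\int_0^1\sqrt{1-v^2}\,(1-av^2)^t\,dv .
\label{fclosed}
\end{equation}
Thus $P_\infty=f_\eps$. The change of exponent is visible in this sum. While $\eps t\ll1$ the walk $U_t$ has rarely moved, $c_t$ is close to one, and the sum telescopes to about $1/(\tau-1)$. Once $U_t$ diffuses, $c_t$ supplies a further factor $t^{-1/2}$.

In a finite list the tasks with $x<q$ also matter. They drift to a rank of order $L$ and reach the top only by a rare fluctuation, whose weight is $\phi(x)$ up to powers of $L$. By time $\tau$ such fluctuations have removed the tasks above $x_\tau$ and spared those below. The two terms of Eq.~(\ref{split}) accordingly become the two terms of Eq.~(\ref{main}). The Supplementary Information proves this with error bounds and completes the proofs of Eqs.~(\ref{main})--(\ref{far}).

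These results show in what sense the tail is independent of $L$. Below $1/\eps$ it depends on neither the length of the list nor the details of the rule, except through $\eta$. The simulation of Ref.~\cite{Barabasi} used $\eps=10^{-5}$ and $10^6$ steps, so five of its six decades lie in this range. Above $1/\eps$ the form $\tau^{-1}e^{-\tau/\tau_0}$ fails for long lists, however close $p$ is to one. By Eq.~(\ref{main}), for large $L$ the compensated distribution $\tau P(\tau)/\eps$ falls to $(3p/\pi L)^{1/3}$ at $\eps\tau=(pL^2/9\pi)^{1/3}$, and climbs back to $1/e$ at $\tau=L/\eps$. The dip deepens only as the cube root of $L$, which may explain why a single $1/\tau$ law appears to reach the cutoff in short lists. The plateau is an important part of the distribution: Eq.~(\ref{plateau}) has total weight $\eps$ and first moment $L$, so to leading order it carries the whole mean waiting time.

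The exponents 1 and $3/2$ have been read as signatures of two kinds of queue, of fixed and of variable length \cite{Vazquez06}. Equation (\ref{Pinf}) gives the exact crossover between them within one fixed list, so a measured exponent does not by itself identify the kind of queue. The model can instead be tested through its scales, since the two parameters $\eps$ and $L$ fix three crossover times and all the amplitudes. Our results concern stationary waiting times, and separating regimes (ii) and (iii) requires a long list. Large backlogs, such as records of service requests, are therefore a more promising setting for such a test than lists held in memory.

\bigskip
\noindent{\bf Supplementary Information}

\medskip
Below, $m=\tau-1$, $s=\eps\tau$ and $y=x/q$. We use $\eps/2\le q\le\eps$ and $\qb\ge p$ freely. The chain $\tilde Q$ moves up with probability $\tilde u_k=(1-x)(n-k)/M$ and, for $k\ge1$, down with probability $\tilde d_k=x(\qb+k/M)$. We put $\tilde d_0=0$.

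\medskip
{\bf 1. The generating function.} The variable $i=n-Y$ rises with probability $x(M-1-i)/M$ and falls with probability $(1-x)i/M$, and $H_L$ is its passage time from $n-1$ to $n$. For $0<\zeta<1$ put $\sigma=M(1-\zeta)/\zeta$. First step analysis gives $\langle\zeta^{H_L}\rangle=F_{n-1}/F_n$, where $F_0=1$ and
\[
x(M-1-i)(F_{i+1}-F_i)+(1-x)\,i\,(F_{i-1}-F_i)=\sigma F_i,\qquad 0\le i<n.
\]
This is the Krawtchouk recurrence \cite{Koekoek}, solved by the terminating series $F_i={}_2F_1(-i,\sigma;1-M;1/x)$. Being a rational identity in $M$, it also holds for noninteger $M>n$. From Eq.~(\ref{g}) and $\Pr(\tau>t)=(1-\delta)^tG(t)$ we obtain, with $\zeta=(1-\delta)z$,
\[
\sum_{\tau\ge1}P(\tau)z^\tau=1-\frac{1-z}{1-\zeta}\left\{1-\zeta\int_0^1\beta(x)\left[1+\frac{q\zeta}{1-\zeta}\Big(1-\frac{F_{n-1}}{F_n}\Big)\right]dx\right\}.
\]

\medskip
{\bf 2. Estimates for the free chain.} Since $\int_0^1\Pr(X_t=j)\,dx\le1/(t+1)$, the hitting time theorem gives
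\begin{equation}
\int_0^1\Pr(m\le H<\infty)\,dx\le\sum_{t\ge m}\frac1{t(t+1)}=\frac1m .
\label{oneoverm}
\end{equation}
Let $b\le1-p_0$, so that $a\asymp b$. We have $c_t\asymp(1+at)^{-1/2}$. The upper bound follows from $(1-av^2)^t\le e^{-atv^2}$, and the lower bound from the range $2v\le(1+at)^{-1/2}$. Rescaling $v$ and using dominated convergence gives $c_t\simeq2/\sqrt{\pi at}$ as $at\to\infty$. Jensen's inequality gives $c_t\ge(1-a/4)^t$, and $b/(1-a/4)\le1-(1-b)^2$. Hence $b^t\le(1-p_0^2)^tc_t$. Equation (\ref{fclosed}) now yields $f_b(\tau)\le b/m$ and
\begin{equation}
f_b(\tau)\asymp\frac{b}{\tau\sqrt{1+b\tau}},\qquad
f_b(\tau)\simeq\frac23\sqrt{\frac{b(1-b)}\pi}\,\tau^{-3/2}\quad(b\tau\to\infty).
\label{forder}
\end{equation}
Summing, for $t\ge1$,
\begin{equation}
\sum_{\tau>t}f_b(\tau)\le\frac{Cb}{\sqrt{bt}},\qquad\text{and}\qquad
\sum_{\tau>t}f_b(\tau)\le Cb\ln\frac e{bt}\quad\text{if }bt\le1 .
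\label{ftail}
\end{equation}
The function $c_t(a)$ decreases in $a$, while the substitution $v\to v/\sqrt a$ shows that $\sqrt a\,c_t(a)$ increases. Thus $0\le\partial_a(ac_t)\le1$. Also $|\partial_b[b^{t+1}(1-b)]|\le1$, because this derivative is a difference of two binomial probabilities. Therefore
\begin{equation}
|\partial_bf_b(\tau)|\le2/m .
\label{lip}
\end{equation}

We use the following comparison. Consider a two stage chain whose drop probability is at least $1-b$ in every state, possibly with additional killing. Give it the same arrivals as the free chain, and let it drop whenever the free chain does. If it starts no higher, it stays no higher and ends no later. Moreover, if $x>b$ and $\pi_{k+1}/\pi_k\le r$ for all $k$, then $\pi$ is stochastically smaller than $(1-r)r^k$, so the stationary initial states can be ordered too. Both conditions hold for $Q$ with $b=\eta$, and for $\tilde Q$ with $b=q$.

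\medskip
{\bf 3. Proof of Eq.~(\ref{universal}).} Here $\eta\le1/2$, so part 2 applies with absolute constants. In Eq.~(\ref{reverse}), $w_{l+1}\le\eta$ for $l\ge1$. These terms therefore contribute at most $\eta\int_0^1\sum_l\pi_lS_l(m)\,dx$. Bound the integrand by 1 for $x\le\eta$, and by the comparison for $x>\eta$. By Eq.~(\ref{ftail}) the contribution is at most $C\eta^2\ln(e/\eta m)$.

For the term $l=0$, the comparison gives $S_0(m)\le\eta\Phi_\eta(m)$. By Eq.~(\ref{oneoverm}), and since $H=\infty$ is possible only for $x<\eta$, this term is at most $\eta/m+\eta^2$. In the other direction, $(1-\eta)\pi_0\ge1-\min(1,\eta/x)$ by the comparison of initial laws. A task at the top survives $m$ executions if it is passed over once and, in each later step, a higher task arrives and the top task is executed. So $S_0(m)\ge\eta[(1-x)(1-\eta)]^{m-1}$. Splitting the integral at $\eta$ and $1/m$ gives
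\[
\int_0^1\min(1,\eta/x)(1-x)^{m-1}dx\le\eta\Big(2+\ln\frac1{\eta m}\Big).
\]
As $(1-\eta)^{m-1}\ge1-\eta m$, the term $l=0$ is at least $\eta/m-\eta^2[3+\ln(1/\eta m)]$. Since $m\ge\tau/2$, Eq.~(\ref{universal}) follows.

\medskip
{\bf 4. Bounds on $\beta$.} We claim that
\begin{align}
0\le\beta(x)-(1-q/x)&\le n^{-1/2} &&(x\ge q),\label{babove}\\
\frac{p}{eL}\,\phi(x)\le\beta(x)&\le n^{-1/2}\phi(x) &&(x\le q).\label{bbelow}
\end{align}
The ratios $\pi_{k+1}/\pi_k$ decrease in $k$. Hence $\pi_{k+j}/\pi_k\le\pi_j/\pi_0$, and
\begin{equation}
\sum_{l\ge k}\pi_l\le\pi_k/\pi_0 .
\label{hazard}
\end{equation}
Summing over $k$ gives $\langle k\rangle\le1/\pi_0\le1/\beta$. The balance $\sum_k\pi_k(\tilde u_k-\tilde d_k)=0$ reads $\beta=1-q/x+\langle k\rangle/(Mx)$. For $x\ge q$ the difference $D=\beta-(1-q/x)$ thus satisfies $0\le D\le\beta$ and $D\le1/(n\beta)$. This proves Eq.~(\ref{babove}).

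Next, the derivative of $Z$ telescopes to $-(M-n)\binom Mnx^n(1-x)^{M-n-1}$, so $Z$ decreases from $Z(0)=1$. For $x\le q$ this gives $\beta(x)\le\beta(q)\phi(x)\le n^{-1/2}\phi(x)$. It also gives $\beta\ge\qb\nu\phi$, where $\nu=\binom Mnq^n\qb^{M-n}$. From $\ln[(1-x)/\qb]\le(q-x)/\qb$ we have, for all $x$,
\begin{equation}
\phi(x)\le(ye^{1-y})^n\le ye^{1-y}.
\label{phibound}
\end{equation}
The beta integral then gives $1/(M+1)=\nu\int_0^1\phi\,dx\le eq\nu$. As $q(M+1)\le L$, we get $\nu\ge1/(eL)$, proving Eq.~(\ref{bbelow}).

\medskip
{\bf 5. The term $g$.} We show that, for all $L\ge2$ and $\tau\ge2$,
\begin{equation}
|g(\tau)-P_\infty(\tau)|\le C\eps^2\Big(\frac1{s\sqrt L}+\frac1{L^{3/2}}\Big).
\label{gest}
\end{equation}
For the upper bound, insert $\Pr(H_L\ge m)\le\Phi_q(m)=\Pr(m\le H<\infty)+\Pr(H=\infty)$ in Eq.~(\ref{g}). With the first summand use $\beta\le(1-q/x)_++n^{-1/2}$ and Eq.~(\ref{oneoverm}). The second vanishes for $x\ge q$. For $x<q$ it equals $1-1/r=(1-y)/(1-x)\le(1-y)/p$, and there $\beta\le n^{-1/2}e^{-n(1-y)^2/2}$ by Eqs.~(\ref{bbelow}) and (\ref{phibound}). Thus
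\begin{equation}
g(\tau)\le f_q(\tau)+\frac{q}{m\sqrt n}+\frac{q^2}{p\,n^{3/2}} .
\label{gup}
\end{equation}

For $n<9$ the lower bound in Eq.~(\ref{gest}) follows from $g\ge0$ and $P_\infty\le\eps/m$. For $n\ge9$ put $J=\lceil\sqrt n\,\rceil$ and $q'=q-J/M=q(1-J/n)\ge q/2$. While $Y\le J$ the next drop has probability at most $1-q'$. So $Y$ can be coupled to stay at or above the free walk with $b=q'$ until it exceeds $J$. The probability that it does so before absorption is at most the corresponding probability for the free walk with $b=q$. For $x\ge q$, the gambler's ruin formula and the inequality of arithmetic and geometric means bound this by
\[
\Big(\sum_{i=0}^Jr^{-i}\Big)^{-1}\le\frac{r^{J/2}}{J+1}\le\frac{(q/x)^{J/2}}{J+1},\qquad r=\frac{q(1-x)}{\qb x}.
\]
Consequently, by Eq.~(\ref{babove}),
\[
g(\tau)\ge q\int_q^1\Big(1-\frac qx\Big)\Phi_{q'}(m)\,dx-\frac{4q^2}{(J+1)J(J-2)} .
\]
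For $x\ge q'$ we have $(1-q/x)_+\ge1-q'/x-2J/n$. Equations (\ref{fdef}) and (\ref{oneoverm}) now give
\begin{equation}
g(\tau)\ge f_{q'}(\tau)-\frac{2qJ}{nm}-\frac{Cq^2}{n^{3/2}} .
\label{glow}
\end{equation}
Both $q$ and $q'$ are within $C\eps/\sqrt L$ of $\eps$. So Eqs.~(\ref{lip}), (\ref{gup}) and (\ref{glow}) prove Eq.~(\ref{gest}).

Equation (\ref{g}) also shows that $g$ is nonincreasing, whence
\begin{equation}
g(\tau)\le2G(\lfloor\tau/2\rfloor)/\tau .
\label{gmono}
\end{equation}

\medskip
{\bf 6. The term $G$.} On $(0,q]$ the derivative $d\ln\phi/d\ln x=n(1-y)/(1-x)$ lies between $n(1-y)$ and $n$. Put $h(v)=v-1+e^{-v}$. Then, for $x\le q$ and $v\ge0$,
\begin{equation}
e^{-nv}\le\phi(xe^{-v})/\phi(x)\le e^{-nh(v)} .
\label{steep}
\end{equation}
In particular $\phi$ increases from 0 to 1 on this interval, so $x_t$ is well defined. Taking $x=q$ and using $h(v)\ge v-1$,
\begin{equation}
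e^{-1}q\,(1+\delta t)^{-1/n}\le x_t\le q\,(1+\delta t)^{-1/n}.
\label{xorder}
\end{equation}
Also $h(\ln(q/x_t))\le n^{-1}\ln(1+\delta t)$, so $x_t\simeq q$ when $\ln(1+\delta t)\ll n$. We show that, for $L\ge3$ and $t\ge1$,
\begin{equation}
G(t)\ge c\,x_t,\qquad |G(t)-x_t|\le C\Big(x_t\sqrt{\frac{\ln L}{L}}+\frac{\eps}{\sqrt{\eps t}}\Big).
\label{Gest}
\end{equation}

The range $x>q$ contributes at most $C\eps/\sqrt{\eps t}$ to $G(t)$, by the comparison and Eq.~(\ref{ftail}). Let $x\le q$. Equations (\ref{g}) and (\ref{bbelow}) give $1-G_x(t)\le\beta(1+qt)\le L(1+\delta t)\phi(x)$.

For an upper bound on $G_x$ we use the mean lifetime. Let $\theta_k$ be the mean passage time from $k$ to $k-1$, where $-1$ stands for execution. First step analysis gives $\tilde d_k\theta_k=1+\tilde u_k\theta_{k+1}$ for $k\ge1$, and $\qb\theta_0=1+\tilde u_0\theta_1$. Solving downward from $k=n$ gives $\theta_k=\sum_{l\ge k}\pi_l/(\pi_{k-1}\tilde u_{k-1})$ and $\theta_0=1/\beta$. Therefore
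\begin{equation}
\langle T\rangle_x=\frac1\beta+\sum_{k=1}^n\frac{\big(\sum_{l\ge k}\pi_l\big)^2}{\pi_{k-1}\tilde u_{k-1}} .
\label{meanT}
\end{equation}
By Eq.~(\ref{hazard}), the bound $\tilde u_{k-1}\ge\qb/M$ and Eq.~(\ref{bbelow}), we have $\langle T\rangle_x\le(1+nM)/\beta\le eL^2/(p\delta\phi)$. Markov's inequality and $G_x\le1$ give $G_x(t)\le\kappa/[(1+\delta t)\phi(x)]$ with $\kappa=2eL^2/p$. Altogether,
\[
1-G_x(t)\le\kappa\,\frac{\phi(x)}{\phi(x_t)},\qquad G_x(t)\le\kappa\,\frac{\phi(x_t)}{\phi(x)}\qquad(x\le q).
\]
By Eq.~(\ref{steep}), $G_x(t)\ge1/2$ for $x\le e^{-1}(2\kappa)^{-1/n}x_t$. This proves $G\ge cx_t$, because $(2\kappa)^{1/n}\le C$. Using the first inequality below $x_t$ and the second above it, with $x=x_te^{\mp v}$, we find
\[
\Big|\int_0^qG_x(t)\,dx-x_t\Big|\le x_t\int_0^\infty e^v\min\{1,\kappa e^{-nh(v)}\}\,dv .
\]
The last integral is finite for $n\ge2$. Moreover $h(v)\ge v^2/3$ for $v\le1$, and $h(v)\ge v/3$ for $v\ge1$. For large $n$, splitting at $v=\sqrt{3\ln\kappa/n}$ and at $v=1$ shows that the integral is $O(\sqrt{\ln L/L})$. This proves Eq.~(\ref{Gest}).

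\medskip
{\bf 7. Proof of Eqs.~(\ref{main}), (\ref{order}), (\ref{threehalves}) and (\ref{plateau}).} Let $R=P_\infty(\tau)+\delta x_\tau$. By Eqs.~(\ref{forder}) and (\ref{xorder}),
\begin{equation}
R\asymp\eps^2\Big[\frac1{s\sqrt{1+s}}+\frac1L\Big(1+\frac sL\Big)^{-1/n}\Big].
\label{R}
\end{equation}
In view of Eq.~(\ref{split}), we must show that $|g+\delta G-R|\le CL^{-1/6}R$ and $g+\delta G\ge cR$. For $L=2$ both follow from Eq.~(\ref{two}), because then $R\asymp\eps/\tau$. Let $L\ge3$.

Suppose first that $s\le L^2$. Then $(1+s/L)^{1/n}\le2$, so $R\ge c\eps^2/L$. By Eqs.~(\ref{gest}) and (\ref{Gest}),
\[
|g+\delta G-R|\le C\eps^2\Big(\frac1{s\sqrt L}+\frac1{L^{3/2}}+\frac1{L\sqrt s}\Big)+CR\sqrt{\frac{\ln L}L}.
\]
Relative to $R$, the first term is at most $C\min\{\sqrt{(1+s)/L},\sqrt L/s\}$. This is $O(L^{-1/6})$, as one sees by separating the cases $s\le L^{2/3}$ and $s>L^{2/3}$. The second term is $O(L^{-1/2}R)$, and the third is the geometric mean of the first two.

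Suppose next that $s>L^2$. As $n\ge2$, Eq.~(\ref{xorder}) gives $\eps/\sqrt s\le Cx_\tau/\sqrt L$. So Eq.~(\ref{Gest}) gives $G(\tau)=x_\tau[1+O(L^{-1/6})]$ and $G(\lfloor\tau/2\rfloor)\le Cx_\tau$. By Eqs.~(\ref{gmono}) and (\ref{forder}), both $g(\tau)$ and $P_\infty(\tau)$ are at most $Cx_\tau/\tau\le C\delta x_\tau/L$. This completes the proof of Eq.~(\ref{main}).

The bound $g+\delta G\ge cR$ follows from Eq.~(\ref{main}) when $L$ exceeds some $L_0(p_0)$. For $3\le L\le L_0$ we have $\delta G\ge c\,\delta x_\tau$, so it remains to bound $P_\infty$ by a multiple of $g+\delta G$. If $\eta\tau$ is below a small absolute constant, Eq.~(\ref{universal}) gives $g+\delta G\ge P(\tau)\ge\eta/(2m)\ge P_\infty/4$. Otherwise $s\ge c$, and $P_\infty\le C\eps^2s^{-3/2}\le CL_0\,\delta x_\tau$. This proves Eq.~(\ref{order}).

In regime (ii) the first term of Eq.~(\ref{R}) dominates and $\delta\tau\to0$, so Eq.~(\ref{forder}) gives Eq.~(\ref{threehalves}). In regime (iii) the second term dominates and $x_\tau\simeq q\simeq\eps$, which gives Eq.~(\ref{plateau}).

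\medskip
{\bf 8. Proof of Eq.~(\ref{far}).} In this part $L$ and $p$ are fixed, and constants may depend on them. Both $\tilde Q$ and $\pi$ extend continuously to $x=0$, where $\pi$ is concentrated on $k=n$ and $G_0(t)=1$. At $x=0$ the matrix $\tilde Q$ is triangular. Its eigenvalues, $0$ and $\qb+k/M$ for $1\le k\le n$, are distinct, and the largest is 1. Simple eigenvalues and their projections vary continuously. Hence there are $x_*>0$ and $\gamma<1$ such that
\[
G_x(t)=\alpha(x)[1-\lambda(x)]^t+O(\gamma^t)
\]
uniformly for $x\le x_*$, with $\alpha(x)\to1$ and $\lambda(x)\to0$ as $x\to0$. Summing over $t$ gives $\langle T\rangle_x=\alpha/\lambda+O(1)$.

As $x\to0$, $\pi_k$ is of order $x^{n-k}$ and $\pi_0\simeq\binom Mnx^n$. In Eq.~(\ref{meanT}) only $1/\beta$ and the term $k=1$ are of order $x^{-n}$, so $\langle T\rangle_x\simeq(1/\qb+1/q)/\pi_0$. Thus $\lambda(x)\simeq\Lambda x^n$ with $\Lambda=q\qb\binom Mn$.

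For $x\ge x_*$ the chain ends within $L$ steps, from any state, with probability at least $(\qb x_*)^L$. These priorities contribute an exponentially small amount to $G(t)$. Take $x_*$ small enough that $\lambda(x)\ge\Lambda x^n/2$ on $[0,x_*]$. Rescaling $x$ by $t^{-1/n}$ and using dominated convergence gives
\[
G(t)\simeq\int_0^\infty e^{-\Lambda tx^n}dx=\Gamma(1+1/n)\,(\Lambda t)^{-1/n}.
\]
By Eq.~(\ref{gmono}), $g(t)/G(t)\to0$. Equation (\ref{split}) now gives Eq.~(\ref{far}).

\end{document}
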